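# The (2B,3A,5A) Majorana algebra of A₆ is unique without extra axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi and Mainardis proved that $A_6$ has a unique Majorana representation of shape $(2B,3A,5A)$, under two extra hypotheses: Axiom (M8) on 3-axes and condition (M8D) on dormant 4-axes. We remove both. The new tool is a curvature on the $\frac14$-eigenspace of an axis, which we compute from the fusion law alone.

## 1. Introduction

Let $V$ be a real commutative algebra with a positive definite form satisfying $(xy,z)=(x,yz)$. A *Majorana axis* is a primitive idempotent of length 1 whose adjoint is diagonalisable, has eigenvalues in $\{1,0,\frac14,\frac1{32}\}$, and obeys the Monster fusion law.

Let $G=A_6$ and let $T$ be its set of 45 involutions. Call $V$ an *$A_6$-algebra* if:

- $V$ is generated by Majorana axes $a_t$, $t\in T$;
- $G$ acts on $V$ with $a_t^g=a_{t^g}$, and $t$ acts as the Miyamoto involution of $a_t$;
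- $a_s,a_t$ generate the Norton–Sakuma algebra $2B,3A,4A,5A$ when $st$ has order $2,3,4,5$ respectively.

This is the shape $(2B,3A,5A)$. We assume neither finite dimension nor Norton's inequality.

**Previous results.** The expansion algorithm of McInroy and Shpectorov [MS] did not finish on this shape. The best result known to us uses two further hypotheses.

- **(M8)** The 3-axis determined by $a_s,a_t$ depends only on $\langle st\rangle$. This identifies 120 vectors in threes. The other parts of Axiom M8 are automatic here.
- **(M8D)** The two subgroups $S_4$ containing a given cyclic group of order 4 define the same dormant 4-axis. This identifies 90 vectors in pairs.

Dormant 4-axes are defined as follows. The six transpositions of a subgroup $S_4$ generate a subalgebra of shape $(2B,3A)$. This algebra is unique, has dimension 13, and is spanned by products of at most three axes ([IPSS, §5], [MS, Table 4]). It contains a distinguished idempotent, the dormant 4-axis, for each cyclic subgroup of order 4.

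**Theorem FM** ([FM, Theorem 2]). *There is a unique $A_6$-algebra $V^0$ satisfying (M8) and (M8D). It has dimension 121, is spanned by products of at most two axes, and embeds in the Griess algebra.*

The introduction of [FM] records the question whether this algebra is unique, and answers it under the extra hypotheses. We answer it unconditionally.

**Theorem 1.** *Every $A_6$-algebra satisfies (M8) and (M8D). Hence $V^0$ is the only $A_6$-algebra.*

Even the bijection between axes and involutions need not be assumed.

**Corollary 2.** *Let $V$ be generated by a closed set of Majorana axes with nontrivial Miyamoto involutions and Miyamoto group $A_6$. If any two of these axes generate $2B$, $3A$, $4A$ or $5A$, then $V\cong V^0$.*

*Proof.* Suppose $\tau_a=\tau_{a'}$, and choose an axis $c$ with $\tau_a\tau_c$ of order 3. Then $c$ generates $3A$ with each of $a,a'$, so $a=c^{\tau_a\tau_c}=a'$. Thus $V$ is an $A_6$-algebra. ∎

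The hard part is (M8). It concerns the subgroup $3^2{:}2$ with all pairs of type $3A$, a shape left unresolved in [MSW]. We show that the inner products $(ab,c)$ of axes depend on two unknowns (§3). The symmetry of the curvature of §2 forces both to take their values in $V^0$ (§4). We then deduce (M8) and (M8D) (§5).

Theorem FM is computer-assisted, but the arguments below need no computer. They use positive definiteness, so we make no claim about axial algebras without such a form.

## 2. Curvature

We write $t$ for $a_t$. Juxtaposition is the algebra product, exponents denote the group action, and $o(s,t)$ is the order of the product in $G$. Put
$$\sigma(a,b)=ab-\tfrac1{32}(a+b).$$
We use Seress's lemma [IPSS, Lemma 1.10]: if $a$ is an axis and $ae=0$, then $\operatorname{ad}a$ and $\operatorname{ad}e$ commute. The eigenspace decomposition gives
$$a(ax)=\tfrac14ax+\tfrac34(a,x)a-\tfrac7{2048}(x-x^a).\tag{1}$$

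Let $D$ be the algebra of type $3A$, $4A$ or $5A$ generated by $a=a_0$ and $b=a_1$, in the standard notation of [FM, Table 2]. Let $H$ be its dihedral group and $\Sigma$ the sum of its axes. Put $\bar b=(b+b^a)/2$. In type $4A$ put $e=a_2$ and let $z$ be the central involution of $H$. In type $5A$ put $B=a_1+a_4-a_2-a_3$.

Let $p,q$ be the projections onto the $\frac14$- and $0$-eigenspaces of $a$. The $\frac14$-eigenspace in $D$ is spanned by
$$\beta=pb=4\bigl(\sigma(a,b)+\tfrac1{32}\bar b+\lambda a\bigr),\qquad \lambda=\tfrac1{32}-(a,b).\tag{2}$$
The Norton–Sakuma tables give
$$\beta^2=\tfrac14|\beta|^2a+2^{-16}\kappa\,(1_D-a)\tag{3}$$
and the following data.

| | 3A | 4A | 5A |
|---|---|---|---|
| $\sigma(a,b)$ | $\frac1{32}\Sigma-\frac{135}{2048}u$ | $\frac1{64}(\Sigma-3v)$ | $w-\frac1{128}\Sigma$ |
| identity $1_D$ | $\frac{16}{21}\Sigma+\frac9{14}u$ | $\frac45\Sigma+\frac25v$ | $\frac{32}{35}\Sigma$ |
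| a 0-eigenvector | $u-\frac{10}{27}a+\frac{64}{27}\bar b$ | $v-\frac12a+4\bar b$ | $w-\frac7{128}B$ |
| $\beta$ | $-\frac{135}{512}(u-\frac8{45}a-\frac{64}{45}\bar b)$ | $-\frac3{16}(v-\frac{a+e}3-\frac43\bar b)$ | $4w+\frac1{32}B$ |
| $2^{16}(\beta,\beta)$ | 8748 | 3840 | 2000 |
| $\kappa$ | 2835 | 960 | 420 |
| $128\lambda$ | $-5/2$ | 0 | 1 |

For $x,y\in pV$ define the *curvature*
$$\Theta(x,y)=2^{16}\Bigl[(x^2,y^2)-|xy|^2-\tfrac1{16}\bigl(|x|^2|y|^2-(x,y)^2\bigr)\Bigr].$$
It is symmetric, and it is unchanged when a multiple of $x$ is added to $y$.

Let $M=\{x\in D^\perp:x^a=x\}=pM\oplus qM$. For an axis $c$ of $D$, the operator $d_c:x\mapsto\frac12(x^c+x^{c^a})$ on $M$ is scalar on each $H$-isotypic part. In type $5A$ there are three such parts $M_0,M_\pm$, on which $d_b$ is $1$ and $-\frac14\pm j$, where $j=\sqrt5/4$.

Define the following subspaces of $pM$.

- In all types, $F_0$ consists of the $H$-fixed $x$ with $bx=x/4$.
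- In type $4A$, $F_1$ is given by $x^b=-x$, and $F_2$ by $x^z=-x$ and $(a_1+a_3)x=\frac9{32}x$.
- In type $5A$, $F_\pm=pM\cap M_\pm$.

The proof below shows that these are orthogonal summands of $V$. Let $\omega_i(x)$ be the squared length of the projection of $x$ to $F_i$.

**Proposition 3.** *Let $x\in pV$.*

*In type $3A$,*
$$\Theta(\beta,x)=729\,\omega_0(x)+5760\Bigl[(b,x^2)-\tfrac1{16}(x,x^b)-\tfrac{15}{512}|x|^2-\tfrac{16}9(b,x)^2\Bigr].\tag{4}$$

*In type $4A$,*
$$\Theta(\beta,x)=720\,\omega_0(x)+272\,\omega_1(x)+300\,\omega_2(x).\tag{5}$$
*For $c\in V$, let $c'$ be its $H$-isotypic component fixed by $a$ and negated by $b$, and let $c''=\frac14(c+c^a-c^z-c^e)$. Then*
$$\omega_1(c)=16(ac',ec'),\qquad \tfrac{15}4\omega_2(c)=3(vc'',c'')+128\bigl(ac''-\tfrac{c''}{32},\,bc''-\tfrac{c''}{32}\bigr)-\tfrac5{32}|c''|^2.\tag{6}$$

*In type $5A$,*
$$\Theta(\beta,x)=375\,\omega_0(x)+165\bigl(\omega_+(x)+\omega_-(x)\bigr),\tag{7}$$
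$$15j\bigl(\omega_+(x)-\omega_-(x)\bigr)=32(a_1-a_2,x^2)+4(x,x^{a_1}-x^{a_2}).\tag{8}$$

*Proof.* By the fusion law, a 0-eigenvector in $D$ acts block diagonally on $pM\oplus qM$, and $\beta$ acts block off-diagonally. So the table expresses the action of $u,v,w$ on $M$ through that of the axes. For $x\in pM$, (3) gives
$$\Theta(\beta,x)=\kappa\bigl((1_D-a)x,x\bigr)-2^{16}|\beta x|^2,\qquad \beta x=q(\bar bx).\tag{9}$$
If $c=a^r$ for an axis $r$ of $D$, then $\frac12(c+c^a)$ acts on $M$ as $\frac14d_rpd_r+\frac1{64}(1-d_c)$.

**Type 3A.** Write $d_b=\begin{pmatrix}d&f^*\\ f&d'\end{pmatrix}$ in blocks. Since $(d_b-1)(d_b+\frac12)=0$, we have $f^*f=(1-d)(d+\frac12)$ and $d'f=f(\frac12-d)$. The blocks of $C=\operatorname{ad}\bar b$ therefore satisfy
$$64C_{pp}=16d^2-d+1,\qquad 64C_{qp}=f(16d-1),\qquad 64C_{qq}f=f(d+\tfrac12)(17-16d).$$
Those of $U=\operatorname{ad}u$ are
$$U_{pp}=\tfrac1{45}(2+64C_{pp}),\qquad U_{qq}=\tfrac{64}{45}C_{qq},\qquad U_{qp}=-\tfrac{64}{27}C_{qp}.$$
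As $u$ is $H$-invariant, $U$ commutes with $d_b$. The $qp$-block of this relation is $f(16d-7)(8d+1)=0$. Hence $d$ is diagonalisable with eigenvalues among $1,-\frac12,\frac7{16},-\frac18$. Its 1-eigenspace is $F_0$.

On $pM$, the quadratic form (9) is given by the operator
$$1728d^2-108d+\tfrac{81}4-16(1-d)(d+\tfrac12)(16d-1)^2,$$
whose values at these eigenvalues are $\frac{6561}4,\frac{2025}4,0,0$. The bracket in (4) is given by $\frac14(d-\frac7{16})(d+\frac18)$, with values $\frac{81}{512},\frac{45}{512},0,0$. This proves (4) on $pM$.

Both sides of (4) split along $pV=\mathbb R\beta\oplus pM$. They vanish on $\beta$, because $(b,\beta^2)=\frac{41}{128}|\beta|^2$, $(\beta,\beta^b)=\frac{55}{64}|\beta|^2$ and $(b,\beta)=|\beta|^2$.

**Type 4A.** Let $p_i$ be the $\frac14$-projection of $a_i$, and let $C=\operatorname{ad}(a_1+a_3)$. On $M$,
$$\operatorname{ad}v=\tfrac13\operatorname{ad}(a+e)+\tfrac23C-\tfrac83(pC+Cp-2pCp).\tag{10}$$

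The $z$-fixed part of $M$ is $M_0\oplus M_1$, where $x^b=x$ on $M_0$ and $x^b=-x$ on $M_1$. There (10) also holds with $p_2$ in place of $p=p_0$. Hence $C$ commutes with $(1-2p_0)(1-2p_2)$.

The projections $p_0,p_2$ commute. So $\mu=\frac12(p_0+p_2)$ has eigenvalues in $\{0,\frac12,1\}$, commutes with $H$, and has a $C$-invariant $\frac12$-eigenspace. On $M_1$ we have $C=\frac1{16}$. On $M_0$ we have $C=\nu/2$, where $\nu=\frac12(p_1+p_3)$.

By symmetry, the projections of $M_0$ onto $\{\mu=\frac12\}$ and $\{\nu=\frac12\}$ commute with both $\mu$ and $\nu$. On $M_0$, (10) reads
$$\operatorname{ad}v=\begin{cases}\frac16-\frac13\nu&\text{where }\mu=\frac12,\\[2pt] \frac16\mu+\frac13\nu-\frac43(\mu\nu+\nu\mu-2\mu\nu\mu)&\text{where }\mu^2=\mu.\end{cases}$$
The same holds with $\mu,\nu$ interchanged. Comparing the two versions excludes $(\mu,\nu)=(\frac12,1)$ and $(1,\frac12)$. Where both operators are projections, it gives
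$$16(\mu\nu\mu-\nu\mu\nu)=\mu-\nu.\tag{11}$$
Multiplying by $\mu$ on both sides shows that $\mu\nu\mu$ has only the eigenvalues $1$ and $\frac1{16}$ on the image of $\mu$.

On the space negated by $z$, put instead $\mu=p_0+p_2$ and $\nu=p_1+p_3$. These are projections commuting with $H$, and (10) gives
$$\operatorname{ad}v=\tfrac1{32}+\tfrac1{12}\mu+\tfrac16\nu-\tfrac23(\mu\nu+\nu\mu-2\mu\nu\mu).$$
Symmetry again yields (11). If $\Pi$ is the projection onto $\{\mu=\nu=1\}$, it follows that
$$\tfrac54\Pi=\operatorname{ad}v-\tfrac1{32}-\tfrac16(\mu+\nu)+\tfrac23(\mu\nu+\nu\mu).$$
Evaluating on $c''$ gives the second formula in (6). The first holds because $p_0p_2$ projects $M_1$ onto $F_1$.

Thus $pM$ is the orthogonal sum of the seven spaces below, and both terms of (9) are diagonal for this decomposition. In the table $x$ is a unit vector. When $\mu=\frac12$, its components in $M_0$ and $M_1$ have equal length, and $\nu$ refers to the first of them.

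| space | $(1_Dx,x)$ | $2^{12}(\beta x,\beta x)$ | $\Theta(\beta,x)$ |
|---|---|---|---|
| $F_0$ | 1 | 0 | 720 |
| $F_1$ | 8/15 | 0 | 272 |
| $F_2$ | 9/16 | 0 | 300 |
| $x\in M_0$, $\mu\nu\mu=1/16$ | 1/2 | 15 | 0 |
| $\mu=1/2$, $\nu=0$ | 4/15 | 1 | 0 |
| $\mu=\nu=1/2$ | 2/5 | 9 | 0 |
| $x^z=-x$, $\mu\nu\mu=1/16$ | 5/16 | 15/4 | 0 |

This proves (5).

**Type 5A.** Write $d_{a_1}=\Lambda+J$ and $d_{a_2}=\Lambda-J$. Here $(\Lambda,J)$ is $(1,0)$ on $M_0$ and $(-\frac14,\pm j)$ on $M_\pm$. Then
$$\operatorname{ad}B=-\Lambda pJ-Jp\Lambda-\tfrac1{16}J.$$
For $x\in pM$ we have $128wx=7Bx-8p(Bx)$ and $\beta x=\frac14q(Bx)$.

The operator $h=\frac45\operatorname{ad}\Sigma$ commutes with $H$ and $p$. Expanding it shows that the compression of $p$ to $M_0$ is $h$, and its compression to $M_\pm$ is $r=2h-\frac18$.

Let $X_0,X_\pm$ be the compressions to $pM$ of the projections onto $M_0,M_\pm$. Then $X_0^2=hX_0$ and $X_\pm^2=rX_\pm$. For $Z=X_++X_-=1-X_0$ and $K=X_+-X_-$ this gives
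$$(1-Z)(1-h-Z)=0,\qquad K^2=Z(2r-Z),\qquad (Z-r)K=-K(Z-r).$$
Now $K$ commutes with $(Z-r)^2$, which equals $(\frac94-5h)Z$ plus a polynomial in $h$. Hence $(9-20h)(Z-r)K=0$. The commuting symmetric operators $h,Z$ are therefore algebraic, with joint eigenvalues among
$$(1,0),\quad(\tfrac9{16},1),\quad(\tfrac5{16},1),\quad(\tfrac14,\tfrac34),\quad(\tfrac38,\tfrac58),\quad(\tfrac9{20},1),\quad(\tfrac9{20},\tfrac{11}{20}).$$
For a joint eigenvector $x$, put $m=1-\frac54Z$. Then
$$Bx=-j\Lambda Kx-(m+\tfrac1{16})Jx.\tag{12}$$

The operator $K$ interchanges the last two eigenspaces bijectively. Suppose $x\ne0$ has eigenvalues $(\frac9{20},1)$, and put $k=jKx$. Then $p(Bx)=-k/8$. So the $M_0$-component of $128wx$ is $-6$ times that of $k$, and is nonzero. This is impossible, since $w$ is $H$-invariant and $x\in M_+\oplus M_-$. The last two cases therefore do not occur.

The first two cases are $F_0$ and $F_+\oplus F_-$. In the third and fourth, $K=0$. The fifth splits according to $K=\pm\frac58$, that is, $x\in M_0\oplus M_\pm$. For unit vectors, (12) gives $2^{16}|\beta x|^2=0,0,45,15,75$ in the five cases. The first term of (9) is $480h-105$, with values $375,165,45,15,75$. This proves (7).

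On $pM$, the right side of (8) is given by the operator $(7-32m)jK$. This is $\pm15j$ on $F_\pm$ and zero on the other spaces. The right side also vanishes on $\beta$, by the automorphism $a_i\mapsto a_{2i}$ of $D$. This proves (8). ∎

**Remark 4.** For an axis $c$, the number $\omega_0(c)=\omega_0(pc)$ is constant on $H$-orbits. If a $5A$ algebra contains an axis $a'$ of $D$, then $\omega_0$ is also constant on its other four axes. Indeed, $F_0$ lies in the $\frac14$-eigenspace of $a'$, and the projections of those four axes to this eigenspace agree up to sign.

## 3. Comparison with $V^0$ in degrees three and four

Let $V$ be any $A_6$-algebra. Let $A\subset V\oplus V^0$ be the subalgebra generated by the pairs $(a_t,a_t)$, again written $t$. Let $A_n$ be the span of products of at most $n$ of them. Let $\Delta$ be the form of $V$ minus the form of $V^0$. It is an associative $G$-invariant form on $A$, and $\Delta(A_1,A_1)=0$. Put $\Gamma=\operatorname{Aut}(A_6)$.

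We use one symbol both for a vector $\sigma(a,b)$ and for the set of axes of its dihedral algebra.

- *Triangles* have order 3. They are $[ijk;l]=\{(ij)(mn),(ik)(mn),(jk)(mn)\}$ and $[ijk/lmn]=\{(ij)(lm),(ik)(ln),(jk)(mn)\}$. They form one $\Gamma$-orbit.
- *Squares* have order 4. The square $[z]$ consists of the four involutions other than $z$ that commute with $z$.
- *Pentagons* have order 5. The pentagon $\pi=\sigma(a,b)$ is the group product of $a$ and $b$ up to inversion, viewed as a graph on five points. Its axes are its reflections. The complementary pentagon $\bar\pi$ has the same axes, and $\pi+\bar\pi=-\Sigma/64$. Two axes give $\pi$ exactly when their fixed vertices are not adjacent in $\pi$.

The *type* of $s\in T$ relative to a triangle $L$ is the multiset of orders $o(s,r)$, $r\in L$. For $L=[123;6]$ the types have these representatives.

| 133 | 233 | 244 | 255 | 355 | 333 | 345 | 455 |
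|---|---|---|---|---|---|---|---|
| (12)(45) | (16)(45) | (12)(36) | (14)(25) | (12)(34) | (12)(46) | (14)(26) | (14)(56) |

Each type is a single $\langle L\rangle$-orbit, except that 255 and 345 each consist of two orbits interchanged by $(45)$.

Put $\phi(s,E)=\Delta(s,E)$ for a vector $E=\sigma(a,b)$.

**Lemma 5.** *There are real numbers $\delta,\eta$ such that:*

1. *$\phi(s,L)=\eta,\delta,-\delta$ for types $333,345,455$ respectively, and is $0$ otherwise.*
2. *$\phi(s,[z])=\delta,-\delta$ for $o(s,z)=5,3$ respectively, and is $0$ otherwise.*
3. *If $s$ commutes with an axis of $\pi$, then $\phi(s,\pi)=0$. Otherwise $s=(in)(kl)$, where $n$ is the point missed by $\pi$. Then $\phi(s,\pi)$ is $\delta$ if $kl$ is an edge of $\pi$, and $-\delta$ if not.*

*Proof.* The number $\phi(s,\sigma(r,r'))=\Delta(s,rr')$ is symmetric in the three axes. It changes sign when a pentagon is complemented. So $\phi(s,E)=0$ whenever $s$ commutes with an axis of $E$.

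This gives all the zeros except type 355. In that case all three axes fix 6 (for the representative above), so $r'$ commutes with an axis of the pentagon $\sigma(s,r)$, where $o(s,r)=5$.

Define $\eta$ and $-\delta$ as the values on types 333 and 455 for $L=[123;6]$. The axes $(14)(26)$ and $(24)(56)$ give complementary pentagons with $(12)(45)$. This fact and its image under $(45)$ give the value $\delta$ on type 345.

The same reasoning applies to the other $G$-class of triangles, and the constants agree. Indeed, if $s$ has type 333 or 345, then $\sigma(s,r)$ is a triangle of the other class for some $r\in L$, and the other elements of $L$ have the same type relative to it.

Up to $\Gamma$ and complementation, three cases remain. They reduce to (1) by using $\phi(r',\sigma(s,r))$ for
$$(s,r,r')=\bigl((12)(35),(12)(56),(13)(24)\bigr),\ \bigl((13)(45),(13)(24),(12)(56)\bigr),\ \bigl((16)(23),(14)(23),(15)(24)\bigr).$$
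The values are $-\delta,\delta,\delta$. ∎

In degree four we average over $\Gamma$:
$$\langle\sigma(a,b),\sigma(c,d)\rangle=\frac{64}{|\Gamma|}\sum_{\gamma\in\Gamma}\Delta\bigl(\sigma(a^\gamma,b^\gamma),\sigma(c^\gamma,d^\gamma)\bigr).$$
The following rules hold both before and after averaging.

- **(R1)** $\langle\sigma(a,b),\sigma(a,c)\rangle=12\phi(c,\sigma(a,b))$.
- **(R2)** $\langle\sigma(a,a),E\rangle=60\phi(a,E)$. If $o(a,b)=2$, then $\langle\sigma(a,b),E\rangle=-2\phi(a+b,E)$.
- **(R3)** $\langle[z],\sigma(z,c)\rangle=-2\phi(c,[z])$.
- **(R4)** $\langle\pi,E\rangle+\langle\bar\pi,E\rangle=-\sum_{t\in\pi}\phi(t,E)$.
- **(R5)** If $o(a,e)=2$, then $\langle\sigma(a,b),\sigma(e,c)\rangle=\langle\sigma(a,c),\sigma(e,b)\rangle$.
- **(R6)** If $t_1,\dots,t_5$ are the axes of a pentagon, then
$$\sum_{i=2}^5\langle\sigma(t_1,b),\sigma(t_i,c)\rangle=\sum_{i=2}^5\langle\sigma(t_1,c),\sigma(t_i,b)\rangle.$$

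Rule (R1) follows from equation (1), and (R2) and (R4) are immediate. Rule (R3) holds because $z$ annihilates the algebra generated by $[z]$. Rules (R5) and (R6) are Seress's lemma for $e$ and for $1_D-t_1$. Both applications of that lemma also occur in [FM, §4].

We name the values on the following $\Gamma$-orbits of pairs with no common axis.

- **Two squares:** $Y_n=\langle[z],[z']\rangle$ for $o(z,z')=n\in\{3,5\}$.
- **Square and pentagon:** $\langle[z],\pi\rangle$ is $Q$ or $\bar Q$ when $z$ is in the edge or non-edge case of Lemma 5(3).
- **Two pentagons:** $W_1,W_2,W_3$ when their common edges are one edge, two adjacent edges, or two disjoint edges.
- **Triangle and square:** $\langle L,[z]\rangle$ is $X$ or $X'$ when $z$ has type 333 or 345.
- **Two triangles:** $N_1,N_2,N_3,O_1,O_2$ are the brackets of $[123;6]$ with $[124;3]$, $[124;5]$, $[146;2]$, $[124/365]$, $[124/356]$.
- **Triangle and pentagon:** $\bar R=\langle[123;6],(65123)\rangle$ and $\bar P=\langle[123;6],(61425)\rangle$. The complementary pentagons give $R$ and $P$.

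The last four orbits are all those of a triangle and a pentagon with no common axis. To recognise them, note that such a pentagon has exactly two axes $c,c'$ of type 345 or 455. Then $\langle L,\sigma(c,c')\rangle$ is $\bar R$ if both have type 345, and $\bar P$ otherwise.

**Lemma 6.** *We have*
$$N_3=W_3=\bar Q=-P-\delta,\qquad W_2=-P+\delta,\qquad O_2=-P+3\delta,\qquad \bar P=-P-\eta,$$
$$\bar R=-P-4\delta-\eta,\qquad N_2=Y_3=-P+16\delta+\eta,\qquad Y_5=-P-8\delta-\eta.$$

*Proof.* Rule (R4) and Lemma 5 give
$$Q+\bar Q=\delta,\quad R+\bar R=-2\delta-\eta,\quad P+\bar P=-\eta,\quad W_1+W_2=\delta,\quad W_1+W_3=-\delta.$$
Rule (R5) gives the following relations.

| $a$ | $e$ | $b$ | $c$ | relation |
|---|---|---|---|---|
| (34)(56) | (12)(34) | (12)(45) | (13)(45) | $Q=R$ |
| (34)(56) | (12)(34) | (12)(45) | (13)(25) | $\bar Q=O_1$ |
| (34)(56) | (12)(34) | (12)(45) | (15)(36) | $X'=\bar R$ |
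| (12)(34) | (13)(24) | (12)(35) | (13)(26) | $N_3=W_3$ |
| (12)(34) | (13)(24) | (12)(35) | (14)(26) | $P=W_1$ |
| (12)(56) | (34)(56) | (12)(45) | (25)(34) | $N_2=Y_3$ |

From now on $t_i$ is the axis of $(12345)$ fixing $i$. The next table lists $\sigma(t_i,r_k)$. A dash marks a commuting pair.

| | $t_1=(25)(34)$ | $t_2=(13)(45)$ | $t_3=(15)(24)$ | $t_4=(12)(35)$ | $t_5=(14)(23)$ |
|---|---|---|---|---|---|
| $r_1=(15)(23)$ | (12435) | (21453) | [234;6] | – | [145;6] |
| $r_2=(25)(46)$ | [346;1] | [(26)(45)] | (12645) | [(13)(25)] | [146/325] |
| $r_3=(14)(36)$ | [(16)(34)] | (51634) | [(14)(25)] | [124/356] | [236;5] |
| $r_4=(14)(56)$ | [134/625] | (34651) | (21654) | [124/536] | – |
| $r_5=(16)(23)$ | [(23)(45)] | [(13)(26)] | [156/243] | (62531) | [146;5] |
| $r_6=(26)(34)$ | [256;1] | [(15)(34)] | [(24)(36)] | [126/534] | (63142) |
| $r_7=(36)(45)$ | (64253) | [136;2] | [(12)(45)] | [(35)(46)] | [145/236] |
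| $r_8=(15)(26)$ | [(16)(25)] | [(15)(34)] | [246;3] | (61352) | [145/236] |

Rule (R6) for the indicated pairs $(b,c)$ reads, term by term,
$$\begin{aligned}
(r_1,r_2):&\quad \bar Q+W_2-12\delta+\bar R=\bar P+N_1+4\delta+N_3,\\
(r_1,r_3):&\quad W_3-12\delta+\bar P+\bar P=\bar Q+X+4\delta+X',\\
(r_1,r_4):&\quad W_3+W_2+R+2\delta=P+O_2+2\delta+O_1,\\
(r_5,r_6):&\quad Y_5+Y_5+12\delta+\bar Q=X+12\delta+\bar R+N_3,\\
(r_5,r_7):&\quad -12\delta+Y_3+Y_5+X=\bar Q+\bar R+W_2-12\delta,\\
(r_8,r_2):&\quad Y_5-12\delta+Y_3+X=X+N_1+12\delta+O_2.
\end{aligned}$$
The first five give, in turn,
$$N_1=P-2Q-15\delta,\qquad X=2Q-3P-16\delta-\eta,\qquad O_2=2Q-3P-\delta,$$
$$Y_5=Q-2P-10\delta-\eta,\qquad Y_3=4P-5Q+26\delta+\eta.$$
The sixth then gives $Q=P+2\delta$, and the lemma follows. ∎

## 4. The two unknowns vanish

**Proposition 7.** $\delta=\eta=0$.

*Proof.* For a scalar $f$ attached to a configuration of axes, let $\Delta f$ be the $\Gamma$-average of its value in $V$ minus its value in $V^0$.

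For $D=\sigma(a,b)$ and $E=\sigma(a,c)$, the number $\Delta\Theta(pb,pc)$ depends only on the $\Gamma$-orbit of the unordered pair of sets $\{D,E\}$. We use four orbits.

- $\theta_1$ and $\theta_2$: a triangle and a square $[z]$, with $z$ of type 255 and 233 respectively.
- $\theta_3$: a triangle and a pentagon through one of its axes, the pentagon containing an axis of type 345.
- $\theta_4$: a square $[z]$ and a pentagon, where $z$ fixes the missing point but is not an axis of the pentagon.

Each $\theta_i$ can be computed by Proposition 3 from either member of the pair. We compare the results.

Write $pc=4\xi$ and $\bar c=(c+c^a)/2$. By (2), for an involution $g$,
$$64\Delta(\xi,\xi^g)=\langle E,E^g\rangle+4\phi(\bar c^{\,g},E)+128\lambda\,\phi(a^g,E),\tag{13}$$
where $\lambda$ belongs to $E$. By (3), for an axis $s$,
$$1024\Delta(s,\xi^2)=-27\phi(s,E),\quad -8\phi(s,E),\quad\text{or}\quad0\tag{14}$$
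when $E$ is a triangle, a square or a pentagon respectively.

**From the triangle.** Take $a=(12)(45)$ and $b=(23)(45)$.

| | $c$ | $1024\Delta(b,\xi^2)$ | $64\Delta(\xi,\xi^b)$ | $(b,\xi)$ |
|---|---|---|---|---|
| $\theta_1$ | (24)(36) | $-8\delta$ | $Y_5$ | $\zeta-18/2^{16}$ |
| $\theta_2$ | (34)(56) | $8\delta$ | $Y_3+4\delta$ | $-\zeta-18/2^{16}$ |
| $\theta_3$ | (14)(26) | 0 | $W_3+3\delta$ | $\zeta$ |

The last row defines $\zeta$, and $\Delta\zeta=\delta$. To check the last column, use
$$(b,\xi)=\tfrac3{256}(a,c)+\tfrac3{32}(\bar b,c)-\tfrac{135}{2048}(u,c).$$
The axis $(24)(36)$ is $H$-conjugate to $(14)(26)$. The axis $(34)(56)$ is $H$-conjugate to $(24)(56)$, whose projection under $p$ is opposite to that of $(14)(26)$.

By Remark 4, these conjugacies also show that $\omega_0(c)$ is the same in all three rows. Formula (4) becomes
$$\Theta=729\omega_0+90\bigl[1024(b,\xi^2)-64(\xi,\xi^b)-30|\xi|^2-\tfrac{2^{14}}9(b,\xi)^2\bigr].$$
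The terms in $\omega_0$ and $\zeta^2$ contribute a common constant $k$. Thus
$$\theta_1=k+90(-7\delta-Y_5),\qquad \theta_2=k+90(3\delta-Y_3),\qquad \theta_3=k+90(-3\delta-W_3).$$
By Lemma 6,
$$\theta_1-\theta_2=1260\delta+180\eta,\qquad \theta_1-\theta_3=270\delta+90\eta.\tag{15}$$

**From the square.** Take $a=(13)(24)$ and $b=(12)(56)$, so that $e=(14)(23)$ and $z=(12)(34)$. The axes $c=(13)(25)$, $(15)(46)$, $(12)(35)$ give $\theta_1,\theta_2,\theta_4$.

They have the same $\omega_0$ by Remark 4. Indeed, the pentagon through $b$ and $(13)(25)$ contains $(15)(36)$, an $H$-conjugate of $(15)(46)$. The pentagon through $a$ and $((12)(35))^b$ contains $(14)(26)$, an $H$-conjugate of $(13)(25)$.

Let $C$ be the average of $c$ over $K=\{1,a,z,e\}$. By (6),
$$\omega_1(c)=8\bigl[(aC,eC)-(aC,eC^b)\bigr].$$
By (R5), $\langle\sigma(a,c),\sigma(e,d)\rangle$ depends only on the $K$-orbits of $c$ and $d$. For $d=c$ it vanishes by (R1). Also $\Delta(a,cc^g)=\Delta(e,cc^g)=0$ for $g\in K$, since either $c$ and $c^g$ commute or $g$ is an axis of $\sigma(c,c^g)$. Therefore
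$$8\Delta\omega_1=-\langle\sigma(a,c),\sigma(e,c^b)\rangle-4\phi(C^b,\sigma(a,c)).$$
The second formula of (6), with $3v=\Sigma-64[z]$ and (R1), gives
$$15\Delta\omega_2=m_1+m_a-m_z-m_e+48\phi(c,[z])-2n,$$
where
$$m_g=\phi(\Sigma,\sigma(c,c^g))-\langle[z],\sigma(c,c^g)\rangle,\qquad n=\langle\sigma(a,c^z),\sigma(b,c)+\sigma(b,c^a)\rangle.$$
Lemmas 5 and 6 and rules (R1)–(R3) give the table below. For the entry $Y_3$, apply (R5) first.

| $c$ | (13)(25) | (15)(46) | (12)(35) |
|---|---|---|---|
| $-8\Delta\omega_1$ | $N_3$ | $Y_3+4\delta$ | $W_2-2\delta$ |
| $m_1,m_a,m_z,m_e$, as multiples of $\delta$ | $-60,-10,2,10$ | $60,10,-2,-4$ | $60,-10,-2,-10$ |
| $\phi(c,[z])$ | $\delta$ | $-\delta$ | $-\delta$ |
| $n$ | $\bar R+O_2$ | $2\bar P$ | $\bar P+\bar Q$ |
| $8\Delta\omega_1$ | $P+\delta$ | $P-20\delta-\eta$ | $P+\delta$ |
| $15\Delta\omega_2$ | $4P-32\delta+2\eta$ | $4P+28\delta+4\eta$ | $4P+16\delta+2\eta$ |

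By (5), the last two rows enter with coefficients 34 and 20. Hence
$$\theta_1-\theta_2=-486\delta-6\eta,\qquad \theta_1-\theta_4=-960\delta.\tag{16}$$

**From the pentagon.** Take $a=t_1$ and $b=a_1=t_3$, so that $a_2=t_5$. For $k\in\mathbb Z/5$, let $c_k$ be the image of $(36)(45)$ under $(12345)^k$. Then $c_4=(26)(34)$ gives $\theta_3$, and $c_3=(16)(23)$ gives $\theta_4$. All the $c_k$ have the same $\omega_0$.

Put $f_k=15j\,\Delta(\omega_+-\omega_-)(c_k)$. By (8), $f_k$ is the sum of the first two computed columns below, minus the third. The entries come from (13) and (14).

| $k$ | $512\Delta(t_3-t_5,\xi^2)$ | $64\Delta(\xi,\xi^{t_3})$ | $64\Delta(\xi,\xi^{t_5})$ | $f_k$ |
|---|---|---|---|---|
| 0 | 0 | $W_3-\delta$ | $W_2-3\delta$ | 0 |
| 2, 3 | $-8\delta$ | $Y_5$ | $Y_3-2\delta$ | $-30\delta-2\eta$ |
| 4 | $-27\delta$ | $N_3+\frac92\delta$ | $N_2-\frac12\delta$ | $-39\delta-\eta$ |

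The element $(12345)$ rotates the $H$-isotypic components containing $F_+$ and $F_-$ through $72^\circ$ and $144^\circ$ respectively. So the function $k\mapsto\omega_+(c_k)$ has only the Fourier frequencies $0,\pm2$, and $k\mapsto\omega_-(c_k)$ has only $0,\pm1$.

The operation $g\mapsto(g_{k+1}+g_{k-1}-g_{k+2}-g_{k-2})_k$ multiplies the frequencies $0,\pm1,\pm2$ by $0,\sqrt5,-\sqrt5$. Consequently
$$165\,\Delta(\omega_++\omega_-)(c_k)=\text{const}-\tfrac{44}5\,(f_{k+1}+f_{k-1}-f_{k+2}-f_{k-2}).$$
By (7),
$$\theta_4-\theta_3=\tfrac{44}5(2f_0-2f_2+f_3-f_4)=\tfrac{44}5(69\delta+3\eta).\tag{17}$$

**Conclusion.** The two values of $\theta_1-\theta_2$ in (15) and (16) give
$$291\delta+31\eta=0.$$
Equations (15) and (16) also give $\theta_4-\theta_3=1230\delta+90\eta$. With (17) this yields
$$519\delta+53\eta=0.$$
The determinant of this system is $-666$, so $\delta=\eta=0$. ∎

## 5. Proof of Theorem 1

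By Lemma 5 and Proposition 7, $\Delta(A_1,A_2)=0$.

**Step 1: (M8) holds.** Each partition of $\{1,\dots,6\}$ into two triples gives a *plane*, consisting of the nine involutions that preserve both triples. It is an affine plane of order 3 whose lines are triangles. Each triangle lies in one plane, and each involution lies in two. Two triangles determine the same subgroup of order 3 exactly when they are parallel.

In $V^0$, (M8) gives $(s,u_L)=\frac14$ for every point $s$ and line $L$ of a plane. Since $\Delta(A_1,A_2)=0$, the same holds in $V$.

If a line $K\ne L$ contains $a\in L$ and $c\notin L$, then expanding $(ac,u_L)=(c,au_L)$ gives $(u_K,u_L)=0$. Choose any lines $L_1,\dots,L_4$, one in each direction, and let $\Omega$ be the sum of the nine axes. In $V$,
$$\Bigl|\sum_iu_{L_i}-\tfrac{32}{45}\Omega\Bigr|^2=\tfrac{32}5-\tfrac{64}5+\tfrac{32}5=0.$$
This is Pasechnik's relation (see [I, Lemma 3.4]). Varying one line shows that parallel lines have the same 3-axis, which is (M8).

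**Step 2: $\Delta(A_2,A_2)=0$.** We use (R1)–(R6) without averaging, in all their $\Gamma$-conjugate forms. By (R1) and (R3), $\Delta(D,E)=0$ if $D$ and $E$ share an axis, or if $D=[z]$ and $z\in E$.

By Step 1, parallel triangles are congruent modulo $A_1$. A plane meets every other plane and every pentagon. It also meets every square $[z]$ with $z$ outside it. Hence $\Delta(L,E)=0$ for every triangle $L$ and every $E$.

The remaining pairs are those named $Q,\bar Q,W_i,Y_3,Y_5$. All but the last vanish by (R4) and the (R5) relations in Lemma 6. The relation $(r_5,r_6)$ then says that its two terms of kind $Y_5$ sum to zero. These two pairs are conjugate under $(2534)(16)\in G$, so each term vanishes.

**Step 3: if $D$ and $E$ share an axis, then $\Delta(A_1,DE)=0$.** Write $D=\sigma(a,b)$ and $E=\sigma(a,c)$. Put $x=\bar b-(a,b)a$ and $y=\bar c-(a,c)a$. The fusion law gives the following form of the resurrection principle of [IPSS]:
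$$2(px)(py)=(px)y+x(py)-p(xy).$$
On vectors $f$ with $f^a=f$ we have $pf=4af-4(a,f)a$. For $f\in A_2$, the number $(a,f)$ is the same in $V$ and $V^0$. So the identity holds in $A$, and by (2) it shows that $DE\in A_3$. Finally, $\Delta(A_1,A_3)=0$ by Step 2 and associativity of $\Delta$.

**Step 4: a product of three transposition axes of a subgroup $S\cong S_4$ lies in $A_2$.** It suffices to treat $x=su_L$, where $L$ is one of the four triangles of $S$ and $s\notin L$ is a transposition of $S$.

Let $s'\in L$ be the transposition commuting with $s$. Modulo $A_2$ we have $su_L\equiv su_{L^s}$, because $u_L-u_{L^s}$ is a $\frac1{32}$-eigenvector of $s$. Seress's lemma gives $s\,\sigma(s',b)\equiv s'\sigma(s,b)$. Hence, for each of the four triangles $K$ of $S$, there is an axis $s_K$ with $x\equiv s_Ku_K$.

These triangles lie in four distinct planes, while an involution lies in only two. So, given $E$, we can choose $K$ and replace triangles by parallel ones so that $K$ and $E$ share an axis. Steps 2 and 3 then give $\Delta(x,E)=\Delta(s_K,u_KE)=0$. Thus $\Delta(x,A_2)=0$.

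By (1) and $u_L^2=u_L$, in each of $V$ and $V^0$ we have
$$|su_L|^2=\tfrac14(s,u_L)+\tfrac34(s,u_L)^2-\tfrac7{2048}(u_L,u_L-u_L^s).$$
Hence $\Delta(x,x)=0$.

Since $V^0$ is spanned by products of at most two axes, some $x'\in A_2$ has the same image in $V^0$ as $x$. The image of $x-x'$ in $V$ has squared length $\Delta(x-x',x-x')=0$. Therefore $x=x'$.

**Step 5: (M8D) holds.** The 13-dimensional algebra is unique, so each dormant 4-axis is given in $V$ and in $V^0$ by the same combination of products of at most three transposition axes. By Step 4, this combination defines an element of $A_2$.

Let $d\in A_2$ be the difference of the two such elements attached to a cyclic subgroup of order 4. Its image in $V^0$ is zero, since $V^0$ satisfies (M8D). Its image in $V$ therefore has squared length $\Delta(d,d)=0$.

So $V$ satisfies (M8) and (M8D), and Theorem FM gives $V\cong V^0$. ∎
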